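\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Traces of varying powers of Frobenius]{On the structure of Galois representations whose traces agree on varying powers of Frobenius}
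\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_1,\rho_2$ be semisimple $\ell$-adic Galois representations of a number field, of the same dimension, the first with connected algebraic monodromy group. Suppose that at each place in a set of positive upper density their traces agree on some power of Frobenius, the exponent depending arbitrarily on the place. If the representations come from geometry or from compatible systems, we show that $\rho_2$ is obtained from $\rho_1$ by replacing each multiplicity space by a potentially abelian representation. Patankar and Rajan obtained such a description over a finite extension when the exponent is fixed, and asked whether it may vary.

For arbitrary $\ell$-adic representations we show that the answer is negative, already in dimension two and with density arbitrarily close to one. Upper density one, on the other hand, always forces potential equivalence. Our main tool is an algebraic Chebotarev density theorem that holds for all powers of Frobenius simultaneously.
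\end{abstract}

\maketitle

\section{Introduction}

Representations of a group are called \emph{potentially equivalent} when their restrictions to some subgroup of finite index are isomorphic. This article asks how far two Galois representations can be from potential equivalence if, at many places, their traces agree on some unspecified power of Frobenius.

Let $K$ be a number field with absolute Galois group $G_K$, and let $F$ be a finite extension of $\Q_\ell$. All Galois representations are continuous. The \emph{algebraic monodromy group} of $\rho:G_K\to GL_n(F)$ is the Zariski closure of its image. We regard it as a group over $\bar F$, and write $G^0$ for the identity component of an algebraic group $G$. A Frobenius element at a finite place $v$ is denoted by $\sigma_v$. Unless stated otherwise, density means natural density, and the upper density $ud(T)$ of a set $T$ of places is the corresponding limit superior. A semisimple representation is unramified outside a set of density zero \cite{KR}, which may be infinite.

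Consider semisimple representations $\rho_1,\rho_2:G_K\to GL_n(F)$ with algebraic monodromy groups $G_1,G_2$. Suppose that $G_1$ is connected and that
\begin{equation}\label{eq:fixed}
\Tr(\rho_1(\sigma_v)^m)=\Tr(\rho_2(\sigma_v)^m)
\end{equation}
on a set of positive upper density. For $m=1$, Rajan \cite{Ra} proved that $\rho_1$ and $\rho_2$ are potentially equivalent. Serre observed that this fails for larger $m$ (see \cite[\S1]{PR2}).

\begin{example}\label{ex:serre}
Let $\psi$ be the character attached to an elliptic curve over $\Q$ with complex multiplication by $\Q(i)$, and let $\psi'$ be its conjugate. The representation $\eta$ of $G_\Q$ induced from $\psi/\psi'$ has infinite image. Yet $\eta(\sigma_p)^2=1$ at almost all inert primes $p$.
\end{example}

The main theorem of Patankar and Rajan \cite[Theorems 1.1 and 1.2]{PR2} says that, for fixed $m$, examples of this kind account for all failures. Over a finite extension of $K$, the representation $\rho_2$ arises from $\rho_1$ by letting the Galois group act on the multiplicity spaces through a finite cyclic extension of a torus. In \cite[Remark 1.3]{PR2} they ask whether $m$ can be replaced by exponents $m_v$ depending on $v$. They had earlier proposed the still weaker condition
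\begin{equation}\label{eq:vary}
\bigl(\Tr(\rho_1(\sigma_v)^{m_v})\bigr)^{k_v}=\bigl(\Tr(\rho_2(\sigma_v)^{m_v})\bigr)^{k_v},
\end{equation}
and raised the related question whether the classes $\rho(\sigma_v)^{m_v}$ are Zariski dense in a connected monodromy group \cite[\S4]{PR1}. Subsequent work on potential equivalence, by Das and Rajan \cite{DR} and, for abelian varieties, by Khare and Larsen \cite{KL}, concerns a fixed exponent or relations between individual eigenvalues. In the latter case the exponent can be bounded by counting roots of unity. An equality of traces admits no such bound.

\begin{example}\label{ex:unbounded}
Let $\ell\ge5$ and $\ell\nmid m$, and let $g\in GL_2(\Z_\ell)$ be diagonal with entries $(1\pm\ell)^{1/m}$. For $s\in\Z_\ell$, the number $(1+\ell)^s+(1-\ell)^s-2$ is $s(s-1)\ell^2$ times a unit. Hence $j=m$ is the only positive integer with $\Tr(g^j)=\Tr(1)$.
\end{example}

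\subsection{Theorems}
The answer to these questions depends on the origin of the representations. By a \emph{compatible system} we mean a family of semisimple representations $R_\ell:G_K\to GL_N(\Q_\ell)$, one for each prime $\ell$, with the following property. There are a finite set $S$ of places and polynomials $P_v\in\Q[x]$ such that, for $v\notin S$ and $v\nmid\ell$, the representation $R_\ell$ is unramified at $v$ and $R_\ell(\sigma_v)$ has characteristic polynomial $P_v$. No purity and no condition at $\ell$ is imposed. We say that $\rho$ is \emph{of compatible type} if over $\bar F$ it is a direct summand of a member of a compatible system.

This class is closed under direct sums. By Deligne's theorem, it contains the semisimple subquotients of the Tate twists of the cohomology of smooth projective varieties over $K$. It also contains the members of semisimple $n$-dimensional compatible systems $(\rho_\lambda)$ with coefficients in a number field $E$. To see this, realize $\rho_\lambda^{\oplus n!}$ over $E_\lambda$, restrict scalars to $\Q_\ell$, and sum over $\lambda\mid\ell$.

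\begin{theorem}\label{thm:main}
Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be semisimple representations satisfying the following hypotheses.
\begin{description}
\item[H1] The group $G_1$ is connected.
\item[H2] There is a set $T$ of unramified places, of positive upper density, such that for each $v\in T$ Equation \eqref{eq:vary} holds for some integers $m_v,k_v\ge1$.
\item[H3] Either $\rho_1$ and $\rho_2$ are of compatible type, or the $m_v$ are bounded.
\end{description}
Write $\rho_1\simeq\bigoplus_{i}r_i^{\oplus n_i}$ over $\bar F$, with the $r_i$ irreducible and distinct. Then there are semisimple representations $\eta_i:G_K\to GL_{n_i}(\bar F)$ with the following properties.
\begin{enumerate}
\item As representations of $G_K$ over $\bar F$, we have $\rho_2\simeq\bigoplus_{i} r_i\otimes\eta_i$.
\item The representation $\eta=\bigoplus_i\eta_i$ is abelian on an open subgroup of $G_K$.
\item For $v\in T$ outside a set of density zero, $\eta(\sigma_v)^{m_v}$ is a scalar $\zeta_v$ with $\zeta_v^{k_v}=1$. In particular $\rho_2(\sigma_v)^{m_v}$ is conjugate to $\zeta_v\rho_1(\sigma_v)^{m_v}$, and $\rho_1,\rho_2$ are locally potentially equivalent at $v$.
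\end{enumerate}
\end{theorem}

\begin{remark}
Over number fields, the hypotheses of both theorems of \cite{PR2} fall under the case of bounded $m_v$, by \cite[Lemma 2.1]{PR2}. In that case Theorem \ref{thm:main} adds the exponents $k_v$ and gives the decomposition over $K$ itself. Its main content is the case of unbounded $m_v$.
\end{remark}

That case rests on the next theorem, in which nothing is assumed about connectedness. We write $C_v$ for the component of the monodromy group that contains $\rho(\sigma_v)$, and put $C^{[m]}=\{x^m: x\in C\}$.

\begin{theorem}\label{thm:cheb}
Let $\rho$ be of compatible type, with algebraic monodromy group $G$. Let $X\subset G$ be Zariski closed and stable under conjugation. There is a set of places of density zero such that, for every $v$ outside it and \emph{every} $m\ge1$,
\[
\rho(\sigma_v)^m\in X\iff C_v^{[m]}\subset X .
\]
The condition on the right is periodic in $m$, with a period depending only on $G$.
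\end{theorem}

If $G$ is connected, the power maps are dominant. So for any $T$ of positive upper density and any exponents $m_v\geq 1$, the conjugacy classes of the $\rho(\sigma_v)^{m_v}$, $v\in T$, are Zariski dense in $G$. This answers the question of \cite{PR1} for representations of compatible type.

The theorems of \cite{PR2} allow any ramification set of density zero. In that generality their question has a negative answer, and \textbf{H3} cannot be omitted.

\begin{theorem}\label{thm:counter}
Let $\ell\ge5$ and $\epsilon>0$. There is a representation $\rho_2:G_\Q\to GL_2(\Z_\ell)$ with open image, unramified outside a set of density zero, such that for every $p$ in a set of primes of density greater than $1-\epsilon$ there is an integer $m_p\ge1$ with
\[
\Tr(\rho_2(\sigma_p)^{m_p})=2 .
\]
\end{theorem}

Indeed, with $\rho_1$ trivial, \textbf{H1} and \textbf{H2} hold with $k_p=1$, but $\rho_2$ is not potentially abelian.

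\begin{remark}
Our counterexample is infinitely ramified by construction. We do not decide whether finite ramification alone can replace \textbf{H3}. For finitely ramified de Rham representations, this would follow from Theorem \ref{thm:main} and the Fontaine--Mazur conjecture. We do not treat function fields.
\end{remark}

\subsection{Potential equivalence}
The criteria of \cite[Theorem 1.3]{PR2} remain valid for varying exponents, and absolute irreducibility can be relaxed.

\begin{theorem}\label{thm:pe}
Assume \textup{\textbf{H1}--\textbf{H3}} and one of the following conditions:
\begin{enumerate}
\item $\rho_1$ is multiplicity free over $\bar F$;
\item $G_2$ is connected;
\item $G_1$ and $G_2^0$ have the same rank;
\item the commutant of $\rho_2$ does not grow on restriction to open subgroups.
\end{enumerate}
Then $\rho_1$ and $\rho_2$ are potentially equivalent. In case \textup{(1)} the $\eta_i$ are characters of finite order.
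\end{theorem}

At upper density one, neither \textbf{H1} nor \textbf{H3} is needed.

\begin{theorem}\label{thm:one}
Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be any semisimple representations satisfying \textup{\textbf{H2}} with $ud(T)=1$. Then they are potentially equivalent.
\end{theorem}

For Equation \eqref{eq:fixed} with fixed $m$, this is in \cite{DR}. By Theorem \ref{thm:counter}, the number $1$ cannot be replaced by any smaller bound, even if $n=2$ and both monodromy groups are connected.

\subsection{Applications}
We give two consequences for counting points. Let $\F_v$ be the residue field at $v$.

\begin{corollary}\label{cor:curves}
Let $Y_1,Y_2$ be smooth projective geometrically connected curves of the same genus over $K$, whose Jacobians have connected $\ell$-adic monodromy groups. Suppose that for each $v$ in a set of positive upper density, the reductions of $Y_1$ and $Y_2$ have equally many points over some finite extension of $\F_v$. Then the Jacobians are isogenous over $\bar K$.
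\end{corollary}

\begin{corollary}\label{cor:av}
Let $A,B$ be any abelian varieties over $K$. For $v$ outside a set of density zero and for every finite extension $k$ of $\F_v$, we have $\#A_v(k)=\#B_v(k)$ if and only if $A_v$ and $B_v$ are isogenous over $k$.
\end{corollary}

\subsection{Outline of the proof}
Theorem \ref{thm:cheb} turns \textbf{H2} into an identity on a whole component of the monodromy group of $\rho_1\oplus\rho_2$. Section \ref{sec:alg} analyses this identity. It uses a form of the unitary trick of \cite{Ra} and, as in \cite{PR2}, fixed points of automorphisms of finite order.

Theorem \ref{thm:cheb} is proved in Section \ref{sec:cheb} by a sieve over the other members of the compatible system. For suitable $\ell$ and a given class of $m$ modulo $\ell-1$, a fixed proportion $c$ of the $\ell$-adic image excludes all exponents in that class. These obstructions are independent for different $\ell$. If $\ell-1$ divides $M$ for $s$ such primes, the exceptional places therefore have upper density at most $M(1-c)^s$. One can choose $M$ so that $s$ is much larger than $\log M$. Such moduli go back to Prachar and to \cite{APR}. Ostafe, Pomerance and Shparlinski \cite{OPS} used them to count linear recurrences with a fixed characteristic polynomial that have a zero. In our problem the characteristic roots vary, and they are units of $\Z_\ell$ for only a part of the Galois group.

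Section \ref{sec:main} deduces the remaining positive results, and Section \ref{sec:counter} proves Theorem \ref{thm:counter}. The idea of prescribing Frobenius classes at the cost of infinite ramification is due to Khare, Larsen and Ramakrishna \cite{KLR}. We carry it out by the method of Scholz and Reichardt \cite[\S2.1]{Se1}.

\section{Algebraic formulation of Theorem \ref{thm:main}}\label{sec:alg}

We recall the algebraic Chebotarev density theorem, in the form we use.

\begin{theorem}[{\cite[Theorem 3]{Ra}, \cite{KR}}]\label{thm:algcheb}
Let $\rho$ be semisimple with algebraic monodromy group $G$, and let $X\subset G$ be Zariski closed and stable under conjugation. For $v$ outside a set of density zero, $\rho(\sigma_v)\in X$ implies $C_v\subset X$.
\end{theorem}

In the rest of this section the ground field is algebraically closed of characteristic zero, and reductive groups need not be connected. We use the classical fact that an automorphism of finite order of a non-trivial connected semisimple group has a fixed subgroup of positive dimension (\cite{BM}; see \cite[Theorem 2.4]{PR2}).

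\subsection{Regular elements of a component}
Let $G\subset GL_N$ be reductive and let $C$ be a component of $G$. Call $g\in C$ \emph{regular} if no element of $C$ has more distinct eigenvalues than $g$. The following lemma collects standard properties of Cartan subgroups in a form adapted to characteristic polynomials.

\begin{lemma}\label{lem:cartan}
Let $g\in C$ be regular and put $D_g=Z_{G^0}(g)^0$.
\begin{enumerate}
\item The element $g$ is semisimple, and $D_g$ is a torus acting by scalars on each eigenspace of $g$. Moreover $g^e\in D_g$ for some $e\ge1$.
\item The $G^0$-conjugates of $gD_g$ contain a dense open subset of $C$.
\item The group $Z_{G^0}(D_g)$ is a torus. If $g^e\in D_g$, then $[Z_{G^0}(g):D_g]\le e^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g=su$ be the Jordan decomposition. The group $Z=Z_{G^0}(s)^0$ is reductive and contains $u$, so $s\in C$. Let $D$ be a maximal torus of $Z$. For general $t\in D$, the eigenspaces of $st\in C$ are the joint eigenspaces of $s$ and $D$. By regularity, $D$ acts by scalars on each eigenspace of $s$. It is therefore central in $Z$, which forces $Z=D$ and $u=1$. Finally $g$ lies in $Z_G(g)$, whose identity component is $D_g$.

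(2) The map $G^0\times D_g\to C$, $(x,t)\mapsto xgtx^{-1}$, has differential $(\xi,\theta)\mapsto(\Ad g^{-1}-1)\xi+\theta$ at $(1,1)$. This is surjective because $\Ad g$ is semisimple with fixed space $\Lie D_g$.

(3) The group $D^+=Z_{G^0}(D_g)$ is connected reductive, and $g$ acts on it by an automorphism of order dividing $e$. The connected fixed subgroup $D_g$ is central in $D^+$, so $g$ has finitely many fixed points in the derived group. Hence $D^+$ is a torus. By (1) it contains $Z_{G^0}(g)$. The endomorphism $x\mapsto\prod_{i=0}^{e-1}g^ixg^{-i}$ of $D^+$ has connected image fixed by $g$, so it takes values in $D_g$. On $Z_{G^0}(g)$ it is the $e$-th power map. Thus $Z_{G^0}(g)/D_g$ lies in the $e$-torsion of the torus $D^+/D_g$.
\end{proof}

Since $(gD_g)^{[m]}=g^mD_g$, part (2) shows that for $X$ closed and stable under conjugation,
\begin{equation}\label{eq:period}
C^{[m]}\subset X\iff g^mD_g\subset X .
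\end{equation}
This depends only on $m$ modulo $e$, which proves the last assertion of Theorem \ref{thm:cheb}.

\subsection{Algebraic analogue of Theorem \ref{thm:main}}
Let $V_1,V_2$ have dimension $n$, and let $G\subset GL(V_1)\times GL(V_2)$ be reductive with projections $p_1,p_2$. Assume that $p_1(G)$ is connected. Put
\[
Q=\ker p_1,\qquad H=Z_G(Q)^0 .
\]
Both groups are normal in $G$, hence reductive. Write $V_1=\bigoplus_i r_i^{\oplus n_i}$ with distinct irreducible $G$-modules $r_i$, and consider the $G/H$-modules $W_i=\Hom_H(r_i,V_2)$.

\begin{theorem}\label{thm:alg}
Suppose that for a component $C$ of $G$, an integer $m\ge1$ and a root of unity $\zeta$,
\begin{equation}\label{eq:comp}
\Tr(p_2(x^m))=\zeta\Tr(p_1(x^m))\qquad(x\in C).
\end{equation}
\begin{enumerate}
\item The group $Q^0$ is a torus, $G^0=HQ^0$, and some $g\in C\cap Q$ has finite centralizer in $Q^0$.
\item The modules $V_1$ and $V_2$ are isomorphic over $H$. We have $\dim W_i=n_i$, and $V_2\simeq\bigoplus_i r_i\otimes W_i$ over $G$.
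\item For every $x\in C$, the element $x^m$ acts on each $W_i$ as the scalar $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $Q$ acts semisimply on $\Lie G$ and trivially on $\Lie G/\Lie Q$. Hence $\Lie G=\Lie H+\Lie Q$. This gives $G^0=HQ^0$ and $p_1(H)=p_1(G^0)=p_1(G)$. In particular $C$ contains a component of $Q$.

Apply Lemma \ref{lem:cartan} to the group $Q$ and a regular element $g$ of this component. As $g^e\in D_g$ and $D_g$ is divisible, the elements of finite order are dense in $gD_g$. For such an element $y$, Equation \eqref{eq:comp} says that a sum of $n$ roots of unity equals $n\zeta$. Hence $y^m=(1,\zeta)$. By density this holds on all of $gD_g$, so
\[
D_g=1,\qquad g^m=(1,\zeta).
\]
Part (1) now follows from Lemma \ref{lem:cartan}(3).

For $h\in H$ we have $hg\in C$ and $(hg)^m=h^m(1,\zeta)$. Thus $\Tr p_1(h^m)=\Tr p_2(h^m)$. The $m$-th power map of $H$ is dominant, so $V_1\simeq V_2$ over $H$. Since $p_1(H)=p_1(G)$, the $r_i$ remain irreducible and distinct over $H$. Hence $\dim W_i=n_i$, and the $G$-equivariant evaluation map $\bigoplus_i r_i\otimes W_i\to V_2$ is an isomorphism. This proves (2).

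The element $g^m$ acts on $W_i$ as $\zeta$, and $H$ acts trivially. We have $C=HQ^0g$, and by Lemma \ref{lem:cartan}(2) the $Q^0$-conjugates of $g$ are dense in $Q^0g$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:cheb}}\label{sec:cheb}

In this section $\ell$ is a variable prime. Fix a compatible system $(R_\ell)$ of dimension $N$, with $S$ and $P_v$ as in the introduction. Let $\Gamma_\ell=R_\ell(G_K)$, and let $\bG_\ell$ be its Zariski closure over $\Q_\ell$. By a theorem of Serre \cite[Proposition 6.14]{LP}, the group $R_\ell^{-1}(\bG_\ell^0)$ is independent of $\ell$. Let $K'$ be its fixed field and put $\Gamma^0_\ell=R_\ell(G_{K'})$. Measures on compact groups and on their cosets are Haar measures of total mass one.

\subsection{Regular Frobenius elements}
The comparison of different $\ell$ through characteristic polynomials follows Serre and \cite{LP}.

\begin{lemma}\label{lem:frob}
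Let $L\supset K'$ be a finite Galois extension of $K$, and let $\phi$ be a coset of $G_L$ in $G_K$. Let $C_\ell$ be the component of $\bG_\ell$ containing $R_\ell(\phi)$.
\begin{enumerate}
\item There is a place $w\notin S$ with a Frobenius element $\sigma_w\in\phi$ such that $R_\ell(\sigma_w)$ is regular in $C_\ell$ whenever $w\nmid\ell$.
\item There are a subtorus $D\subset\G_m^N$ and an integer $e\ge1$ with the following property. For every $\ell$ and every regular $g\in C_\ell$, we have $g^e\in D_g$, and any eigenbasis of $g$ can be ordered so that $D_g=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ch:GL_N\to\mathbb A^{N-1}\times\G_m$ be the characteristic polynomial map, and let $Y$ be the closure of $\ch(C_\ell)$. The set $R_\ell(\phi)$ is Zariski dense in $C_\ell$. By the Chebotarev density theorem, $Y$ is the closure of the set of $P_v$ for the places $v\notin S$ with a Frobenius element in $\phi$. This remains true if finitely many places are omitted. So $Y$ is defined over $\Q$ and independent of $\ell$. The number of distinct roots is maximal on a non-empty open subset of $Y$, and this subset contains some $P_w$. This proves (1).

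In an eigenbasis of a regular element $g$, the torus $D_g$ is diagonal. The map $\ch$ is finite on $\G_m^N$, so $Y=\ch(gD_g)$ by Lemma \ref{lem:cartan}(2). The irreducible components of the inverse image of $Y$ in $\G_m^N$ are therefore the images of $gD_g$ under permutations of the coordinates. Thus $Y$ determines $D_g$ up to permutation, as well as the order of $g$ modulo $D_g$.
\end{proof}

\subsection{Large and independent images}
We use three known results. Let $\bG_\ell^{sc}$ be the simply connected cover of the derived group $\bG_\ell^{der}$ of $\bG^0_\ell$. Let $\cH_\ell\subset\bG_\ell^{sc}(\Q_\ell)$ be the inverse image of the image of $\Gamma_\ell^0$ in the adjoint group.
\begin{enumerate}
\item[(A)] For $\ell$ in a set of Dirichlet density one, $\cH_\ell$ is a hyperspecial maximal compact subgroup (Larsen \cite[Theorem 3.17]{La}).
\item[(B)] A character that is a summand of a semisimple, finitely ramified $\ell$-adic representation of a number field with rational Frobenius polynomials is locally algebraic (B\"ockle and Hui \cite[Theorem 1.1]{BH}, based on work of Serre and Waldschmidt).
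\item[(C)] Finite simple groups of Lie type in two distinct characteristics $\ge5$ are not isomorphic (see \cite[Th\'eor\`eme 5]{Se2}).
\end{enumerate}
The next proposition is modelled on \cite[\S5.2]{BLGGT} and \cite{Se2}. We give the proof because we impose no local conditions at $\ell$ or at $S$.

\begin{proposition}\label{prop:large}
There are a finite Galois extension $L$ of $K$ containing $K'$, an integer $b$, and a set $\cP_0$ of primes with the following properties, where $U_\ell=R_\ell(G_L)$.
\begin{enumerate}
\item Up to a set of Dirichlet density zero, $\cP_0$ is the set of primes that split completely in some number field.
\item For $\ell\in\cP_0$, the group $U_\ell$ has index at most $b$ in every compact subgroup of $\bG_\ell^0(\Q_\ell)$ containing it.
\item The map $G_L\to\prod_{\ell\in\cP_0}U_\ell$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:frob}(1) to the coset $G_{K'}$, obtaining a place $w$. Let $\cP_0$ consist of the sufficiently large primes that satisfy (A) and split completely in $K'$ and in the splitting field of $P_w$. For such $\ell$, the connected centralizer of $R_\ell(\sigma_w)$ is a maximal torus that is diagonalizable over $\Q_\ell$. So $\bG_\ell^0$ is split. Below, ``bounded'' means bounded independently of $\ell\in\cP_0$.

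\emph{Step 1: the derived group.} The reduction of $\cH_\ell$ modulo $\ell$ is a product of quasi-simple groups of Lie type in characteristic $\ell$. The graded pieces of the congruence kernel are copies of the adjoint module, which has no trivial quotient for large $\ell$. Hence $\cH_\ell$ is topologically perfect.

Let $\pi:\bG_\ell^{sc}\to\bG_\ell^0$ be the natural map and put $H_\ell=\pi(\cH_\ell)$. Each element of $H_\ell$ is an element of $\Gamma_\ell^0$ times a central element. Taking commutators gives $H_\ell\subset\Gamma^0_\ell$, and by construction $H_\ell$ is normal in $\Gamma_\ell$. The rational points of the adjoint group modulo the image of $\bG^{sc}_\ell(\Q_\ell)$ form an abelian group. An element of $\Gamma_\ell^0$ with trivial image in that group lies in $H_\ell$ times the centre. Thus $\Gamma_\ell^0/H_\ell$ is solvable, and all non-abelian composition factors of $\Gamma_\ell^0$ are of Lie type in characteristic $\ell$.

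\emph{Step 2: the abelian quotient.} Decompose $\Q_\ell^N$ into the weight spaces of the connected centre of $\bG_\ell^0$. Let $\chi=(\chi_j):\bG_\ell^0\to\G_m^s$ be given by the determinants on these spaces. Then $\bG_\ell^{der}$ has index at most $2^N$ in $\ker\chi$. Let $I_\ell\subset\Gamma_\ell^0$ be the closed normal subgroup of $\Gamma_\ell$ generated by the inertia groups above $\ell$. We claim that $\chi(I_\ell)$ has bounded index in the maximal compact subgroup of the $\Q_\ell$-points of the torus $\chi(\bG^0_\ell)$.

The character $\psi_j=\chi_j\circ R_\ell$ of $G_{K'}$ occurs in an exterior power of $R_\ell$, so it is locally algebraic by (B). Regard it as an id\`ele class character. On $(\mathcal O_{K'}\otimes\Z_\ell)^*=\prod_\iota\Z_\ell^*$, where $\iota$ runs over the embeddings $K'\to\Q_\ell$, we then have
\[
\psi_j(u)=\epsilon_j(u)\prod_\iota u_\iota^{-a_{j\iota}},
\]
with $a_{j\iota}\in\Z$ and $\epsilon_j$ of finite order. For a principal prime ideal $(\beta)$ of $K'$ prime to $S$ and $\ell$, reciprocity gives
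\begin{equation}\label{eq:recip}
\psi_j(\sigma_{(\beta)})=\xi\,\epsilon_j(\beta)^{-1}\prod_\iota\iota(\beta)^{a_{j\iota}} .
\end{equation}
Here $\xi$ is a root of unity, equal to $1$ if $\beta$ is totally positive and close to $1$ at the places above $S$. The left side is a product of some of the roots of the Frobenius polynomial at $(\beta)$, which is rational and independent of $\ell$.

First fix one $(\beta)$ lying over a rational prime that splits completely in $K'$. The conjugates of $\beta$ are pairwise coprime non-units, so they are multiplicatively independent. The left side of \eqref{eq:recip} ranges over a finite set of algebraic numbers. Hence the $a_{j\iota}$ are bounded. Next let $\beta$ vary. Since every ray class contains primes, each value of $\epsilon_j$ has the form $\epsilon_j(\beta)$ with $\xi=1$. By \eqref{eq:recip} this root of unity has bounded degree over $\Q$. So $\epsilon_j^{b_1}=1$ for some $b_1$ independent of $\ell$.

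It follows that $\chi(I_\ell)$ contains the image of $\prod_\iota\Z_\ell^*$ under the homomorphism of tori with matrix $(b_1a_{j\iota})$. Let $\mathbf A\subset\G_m^s$ be the image of this homomorphism. A character of $\G_m^s$ trivial on $\mathbf A$ gives a character of $G_{K'}$ with finite image on all inertia groups. This has finite order, by the finiteness of the class number. As $\bG_\ell^0$ is connected, we get $\chi(\bG_\ell^0)\subset\mathbf A$. The image of $\prod_\iota\Z_\ell^*$ in $\mathbf A(\Z_\ell)$ has index at most the product of the non-zero elementary divisors of the matrix. This is bounded, and the claim follows.

\emph{Step 3: the index.} Put $U'_\ell=H_\ell I_\ell$, and let $\cK\supset U'_\ell$ be a compact subgroup of $\bG^0_\ell(\Q_\ell)$. By Step 2, $[\chi(\cK):\chi(U_\ell')]$ is bounded. The index of $\pi(\bG^{sc}_\ell(\Q_\ell))$ in $\bG_\ell^{der}(\Q_\ell)$ is at most $\#H^1(\Q_\ell,\ker\pi)$. This is bounded, since $\ker\pi$ is a product of groups $\mu_k$ and has bounded order. By the maximality of $\cH_\ell$, we have $\cK\cap\pi(\bG_\ell^{sc}(\Q_\ell))=H_\ell$. Thus $[\cK\cap\ker\chi:H_\ell]$ is bounded, and so is $[\cK:U'_\ell]$.

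\emph{Step 4: independence.} Fix $\ell\in\cP_0$, and let $\Delta\subset G_{K'}$ be the common kernel of finitely many $R_{\ell'}$ with $\ell'\in\cP_0\setminus\{\ell\}$. These are unramified above $\ell$, so $R_\ell(\Delta)\supset I_\ell$. The image of $H_\ell$ in $\Gamma_\ell^0/R_\ell(\Delta)$ is normal and topologically perfect. If it were non-trivial, a simple group of Lie type in characteristic $\ell$ would be a composition factor of $G_{K'}/\Delta$, hence of some $\Gamma^0_{\ell'}$. This contradicts Step 1 and (C). So $R_\ell(\Delta)\supset U_\ell'$. By compactness, the image of $G_{K'}$ in $\prod_{\ell\in\cP_0}\Gamma^0_\ell$ contains $\prod_{\ell\in\cP_0} U'_\ell$.

The groups $\Gamma_\ell/U'_\ell$ cut out extensions of $K$ that contain $K'$, have bounded degree, and are unramified outside $S$. By the Hermite--Minkowski theorem their compositum $L$ is finite over $K$. The image of $G_L$ is exactly $\prod U'_\ell$. Thus $U_\ell=U'_\ell$, and the proposition follows.
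\end{proof}

\subsection{Excluding a residue class of exponents}
We first treat a split torus. It is not enough to work modulo $\ell$, because the polynomial may vanish at the identity.

\begin{lemma}\label{lem:torus}
Let $f$ be a non-zero Laurent polynomial over $\Z$ in $d$ variables, and let $\epsilon>0$. For every sufficiently large prime $\ell$ and every integer $a$, there is an open and closed set $B\subset(\Z_\ell^*)^d$ of measure at most $\epsilon$ such that $f(y^m)\ne0$ whenever $y\notin B$, $m\ge1$ and $m\equiv a\pmod{\ell-1}$.
\end{lemma}

\begin{proof}
We may suppose that $f$ is a polynomial, of degree $\delta$ say, and that it is non-zero modulo $\ell$. Recall that a non-zero polynomial of degree at most $\delta$ over a field vanishes on a proportion at most $\delta/\#\Sigma$ of a finite grid $\Sigma^d$. Write $y=\omega(1+\ell u)$ coordinatewise, with $\omega\in\mu_{\ell-1}^d$ and $u\in\Z_\ell^d$. Then $z=\omega^a=\omega^m$ is uniformly distributed in $\mu_h^d$, where $h=(\ell-1)/\gcd(a,\ell-1)$, and it is independent of $u$.

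If $h>\delta/\epsilon$, define $B$ by the condition $f(z)\equiv0\pmod\ell$.

Suppose that $h\le\delta/\epsilon$. Let $f_z$ be the non-zero homogeneous part of least degree of $f(z(1+x))$, and let $k$ be its degree. The coefficients of $f_z$ come from a finite set of cyclotomic integers depending only on $f$ and $\epsilon$. So $f_z$ is non-zero modulo $\ell$ for large $\ell$. Since $(1+\ell u)^m\equiv1+m\ell u\pmod{m\ell^2}$, we have
\[
f(y^m)\equiv(m\ell)^kf_z(u)\pmod{\ell(m\ell)^k}.
\]
Define $B$ by the condition $f_z(u)\equiv0\pmod\ell$. Its measure is at most $\delta/\ell$.
\end{proof}

Fix $L$, $b$ and $\cP_0$ as in Proposition \ref{prop:large}. Fix a coset $\phi$ of $G_L$, and take $w$, $D$ and $e$ as in Lemma \ref{lem:frob}. If $f$ is a symmetric polynomial in $N$ variables and $x\in GL_N$, we write $f(x)$ for the value of $f$ at the eigenvalues of $x$.

\begin{proposition}\label{prop:local}
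Let $f\in\Z[x_1,\dots,x_N]$ be symmetric and not identically zero on $D$, and put $c=1/(2\,N!\,e^N)$. There is a set $\cP\subset\cP_0$ of positive Dirichlet density with the following property. For each $\ell\in\cP$ and $a\in\Z$, the coset $R_\ell(\phi)$ has an open and closed subset $O_{\ell,a}$ of measure at least $c$, stable under conjugation by $U_\ell$, such that
\[
f(x^{em})\ne0\qquad\text{for } x\in O_{\ell,a},\quad m\ge1,\quad m\equiv a\!\!\pmod{\ell-1}.
\]
\end{proposition}

\begin{proof}
Let $\cP$ consist of the sufficiently large $\ell\in\cP_0$ for which $P_w$ splits over $\Q_\ell$. In particular, distinct roots of $P_w$ remain distinct modulo $\ell$. Put $g=R_\ell(\sigma_w)$ and $U=U_\ell$, so that $R_\ell(\phi)=gU$. Use an eigenbasis of $g$ over $\Q_\ell$ to identify $D_g$ with $D\simeq\G_m^d$.

Let $\cK$ be the stabilizer in $\bG_\ell^0(\Q_\ell)$ of a $\Gamma_\ell$-stable lattice. Then $[\cK:U]\le b$, so $U$ is open. The projectors onto the eigenspaces of $g$ lie in $\Z_\ell[g]$, and $D$ acts by scalars on these spaces. Hence $D(\Z_\ell)\subset\cK$, and $A=U\cap D(\Q_\ell)$ has index at most $b$ in $D(\Z_\ell)$.

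Apply Lemma \ref{lem:torus} to $f|_D$ with $\epsilon=1/(4be^d)$. Let $A'$ be the open and closed set of those $t\in A$ for which
\begin{enumerate}
\item[(i)] the eigenvalues of $gt$ on distinct eigenspaces of $g$ are distinct modulo $\ell$;
\item[(ii)] the element $(gt)^e=g^et^e$ of $D(\Z_\ell)$ is not in $B$.
\end{enumerate}
A failure of (i) is a congruence $\nu(t)\equiv\gamma\pmod\ell$, where $\nu$ is a ratio of two coordinates on $D$ and $\gamma\not\equiv1$. So (i) fails on a subset of $D(\Z_\ell)$ of measure $O(1/\ell)$. The $e$-th powers have index at most $e^d$ in $D(\Z_\ell)$, so (ii) fails on a subset of measure at most $1/(4b)$. For large $\ell$, the set $A'$ therefore has measure at least $1/2$ in $A$.

Let $O_{\ell,a}$ be the image of
\[
\Psi:U/A\times A'\to gU,\qquad(uA,t)\mapsto ugtu^{-1}.
\]
By (ii), it has the required non-vanishing property. We estimate its measure as in the Weyl integration formula. The measure on $U$ is the product of those on $U/A$ and $A$. With respect to these measures, the Jacobian of $\Psi$ at $(uA,t)$ is
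\[
\bigl|\det\bigl(\Ad(gt)^{-1}-1\ \big|\ \Lie\bG_\ell/\Lie D\bigr)\bigr|_\ell .
\]
By (i), $gt$ and $g$ have the same centralizer. The eigenvalues of $\Ad(gt)$ on this quotient are thus ratios of distinct eigenvalues of $gt$, and by (i) they are not $1$ modulo $\ell$. So the Jacobian is $1$. Hence $\Psi$ is a local isomorphism that locally preserves measure, and its image is compact and open.

Given $x=ugtu^{-1}$, there are at most $N!$ choices for the diagonal matrix $gt$. For each of them, $u$ is determined modulo $Z_U(g)$. This group contains $A$ with index at most $e^N$, by Lemma \ref{lem:cartan}(3). So the fibres of $\Psi$ have at most $N!\,e^N$ points, and the image has measure at least $c$.
\end{proof}

\subsection{Choice of a modulus}
We have no quantitative control over the primes excluded in (A). We therefore need a version of Prachar's theorem for an arbitrary set of primes of positive density. Put $\cP(M)=\{\ell\in\cP:\ell-1\mid M\}$.

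\begin{lemma}\label{lem:modulus}
If $\cP$ is a set of primes of positive upper density and $0<c<1$, then
\[
\inf_{M\ge1}M(1-c)^{\#\cP(M)}=0 .
\]
\end{lemma}

\begin{proof}
Let $\omega(k)$ be the number of distinct prime factors of $k$. By a theorem of Erd\H os \cite{Er}, $\omega(\ell-1)\ge\frac12\log\log x$ for all but $o(x/\log x)$ primes $\ell\le x$. So along some sequence $x\to\infty$, there are $\gg x/\log x$ primes $\ell\le x$ in $\cP$ with this property.

Let $\kappa=\exp(6)$. Choose $M$ at random, with independent exponents at the different primes $q$, so that $q^j\mid M$ has probability $\min(1,\kappa/q^j)$ if $q^j\le x$ and probability $0$ otherwise. The expectation of $\log M$ is at most
\[
\kappa\sum_{q^j\le x}\frac{\log q}{q^j}\ll\log x .
\]
For a prime $\ell$ as above, the probability that $\ell-1\mid M$ is
\[
\frac1{\ell-1}\prod_{q^j\|\ell-1}\min(q^j,\kappa)\ \ge\ \frac{\kappa^{\omega(\ell-1)-\kappa}}{x}\ \gg\ \frac{(\log x)^3}{x}.
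\]
Thus the expectation of $\#\cP(M)$ is $\gg(\log x)^2$. It follows that $c\,\#\cP(M)-\log M$ is unbounded above.
\end{proof}

\subsection{End of the proof}
Let $\rho$ be a summand of $R_{\ell_0}$. Its monodromy group is a quotient of $\bG_{\ell_0}$, and components map onto components. Replacing $X$ by its inverse image, we may assume that $\rho=R_{\ell_0}$. It suffices to treat the places $v$ that have a Frobenius element $\sigma_v$ in a given coset $\phi$ of $G_L$.

Put $C=C_{\ell_0}$, choose a regular $g\in C$, and identify $D_g$ with $D$. Define
\[
Z=\bigcup_{\substack{1\le j\le e\\ g^jD\not\subset X}}\{x^e:x\in g^jD\cap X\}\ \subset\ D .
\]
This set is closed, and it is empty or of dimension less than $\dim D=\dim\ch(D)$. The Zariski closure of the set of $\Q$-rational points of $\ch(Z)$ is defined over $\Q$ and does not contain $\ch(D)$. So there is a symmetric $f\in\Z[x_1,\dots,x_N]$, not identically zero on $D$, that vanishes at every element of $Z$ with rational characteristic polynomial. Apply Proposition \ref{prop:local} to $f$.

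By Lemma \ref{lem:cartan}(2) and Theorem \ref{thm:algcheb}, after discarding a set of density zero, each $\rho(\sigma_v)$ is conjugate to some $gt$ with $t\in D$. Call such a place \emph{exceptional} if there is an $m\ge1$ with $\rho(\sigma_v)^m\in X$ and $C^{[m]}\not\subset X$. In that case $(gt)^{em}\in Z$ by \eqref{eq:period}, so $f(\rho(\sigma_v)^{em})=0$. This is an identity in the rational coefficients of $P_v$. Consequently
\[
f(R_\ell(\sigma_v)^{em})=0\qquad\text{for every $\ell$ with }v\nmid\ell,
\]
with the same exponent $m$ for all $\ell$.

Fix $M\ge1$. With finitely many exceptions, the Frobenius element of an exceptional place lies in
\[
\Omega=\bigcup_{a=1}^M\{\sigma\in\phi: R_\ell(\sigma)\notin O_{\ell,a}\text{ for all }\ell\in\cP(M)\},
\]
as we see by taking $a\equiv m\pmod M$. This set is open, closed and stable under conjugation by $G_L$. By Propositions \ref{prop:large}(3) and \ref{prop:local}, its measure in $\phi$ is at most $M(1-c)^{\#\cP(M)}$. It has at most $[L:K]$ conjugates, so the same number bounds the measure of their union in $G_K$. By the Chebotarev density theorem, it also bounds the upper density of the exceptional places. Lemma \ref{lem:modulus} shows that this upper density is zero. \qed

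\section{Proof of Theorem \ref{thm:main} and its consequences}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
Let $G$ be the algebraic monodromy group of $\rho=\rho_1\oplus\rho_2$. For each of the finitely many roots of unity $\zeta\in F$, put
\[
X_\zeta=\{x\in G:\Tr p_2(x)=\zeta\Tr p_1(x)\}.
\]
For $v\in T$, Equation \eqref{eq:vary} gives $\rho(\sigma_v)^{m_v}\in X_{\zeta_v}$ for some $\zeta_v\in F$ with $\zeta_v^{k_v}=1$. We claim that
\[
C_v^{[m_v]}\subset X_{\zeta_v}
\]
for $v\in T$ outside a set of density zero. If $\rho_1$ and $\rho_2$ are of compatible type, this is Theorem \ref{thm:cheb}. If the $m_v$ are bounded, it is Theorem \ref{thm:algcheb}, applied to finitely many sets $\{x:x^m\in X_\zeta\}$.

Since $ud(T)>0$, some place remains, and Theorem \ref{thm:alg} applies. Let $\eta_i$ be the representation of $G_K$ on $W_i$; its definition does not involve $v$. Theorem \ref{thm:alg}(2) gives the decomposition of $\rho_2$. The group $G^0=HQ^0$ acts on the $W_i$ through a torus, so $\eta$ is potentially abelian. Finally, Theorem \ref{thm:alg}(3), applied to each triple $(C_v,m_v,\zeta_v)$, gives $\eta(\sigma_v)^{m_v}=\zeta_v$. \qed

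\subsection{Proof of Theorem \ref{thm:pe}}
It suffices to show that $Q^0=1$, for then $G^0=H$ and the $\eta_i$ have finite image. Recall that $p_2$ is injective on $Q$, and that $g\in Q$ has finite centralizer in $Q^0$.

In case (1) the $W_i$ are lines. As $Q$ acts faithfully on their sum, it is abelian, and so $Q^0=1$.

In case (4), note that the normal torus $Q^0$ is central in $G^0$. So $p_2(Q^0)$ lies in the commutant of $G_2^0$, which is the commutant of $G_2$. Then $g$ centralizes $Q^0$, and again $Q^0=1$. Case (2) is a special case of (4).

In case (3), the group $p_2(H)\cap p_2(Q^0)$ is centralized by $p_2(g)$, so it is finite. Since $p_2(H)\simeq p_1(H)=G_1$, the rank of $G_2^0$ exceeds that of $G_1$ by $\dim Q^0$. Hence $Q^0=1$. \qed

\subsection{Proof of Theorem \ref{thm:one}}
Let $\Gamma$ be the image of $\rho_1\oplus\rho_2$. It is an $\ell$-adic Lie group; let $\mathfrak g$ be its Lie algebra over $\Q_\ell$. Choose an open subgroup $\Gamma'$ on which both traces are so close to $n$ that their ratio cannot be a non-trivial root of unity in $F$. For $\xi=(\xi_1,\xi_2)\in\mathfrak g$, put $f_j(\xi)=(\Tr\xi_1^j-\Tr\xi_2^j)/j!$.

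Suppose that $\rho_1$ and $\rho_2$ are not potentially equivalent. Then their characters differ on every open subgroup, so some $f_j$ is non-zero on $\mathfrak g$. Take $j$ minimal. Choose a non-empty compact open set $B\subset\mathfrak g$ on which $|f_j|$ is a non-zero constant. As $t\to0$ in $\Q_\ell$, we have, uniformly for $\xi\in B$,
\[
\Tr\exp(t\xi_1)-\Tr\exp(t\xi_2)=t^j\bigl(f_j(\xi)+O(|t|)\bigr).
\]
For $a$ large, this is non-zero for all $t=m\ell^a$ with $m\ge1$, and $\exp(\ell^aB)$ is an open subset of $\Gamma'$. No place with Frobenius in this open set satisfies \eqref{eq:vary}, whatever $m_v$ and $k_v$ are. The Chebotarev density theorem now gives $ud(T)<1$. \qed

\subsection{Proof of the corollaries}
Tate modules of abelian varieties are semisimple \cite{Fa} and form compatible systems. By the trace formula, the hypothesis of Corollary \ref{cor:curves} is \textbf{H2} with $k_v=1$. The corollary follows from Theorem \ref{thm:pe}(2) and Faltings' isogeny theorem \cite{Fa}.

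For Corollary \ref{cor:av}, apply Theorem \ref{thm:cheb} to the Tate module of $A\times B$, with
\[
X=\{(x_1,x_2)\in G:\det(1-x_1)=\det(1-x_2)\}.
\]
Let $v$ lie outside the exceptional set, let $(x_1,x_2)$ be the image of $\sigma_v$, and let $m=[k:\F_v]$. If $\#A_v(k)=\#B_v(k)$, then $(x_1^m,x_2^m)\in X$, and so $C_v^{[m]}\subset X$. By Bogomolov's theorem \cite{Bo}, $G^0$ contains the scalars. Hence $\det(1-tx_1^m)=\det(1-tx_2^m)$ for all $t$. By Tate's theorem \cite{Ta}, the reductions are isogenous over $k$. The converse is clear. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Fix $\ell\ge5$, and let $\Gamma$ be the kernel of $SL_2(\Z_\ell)\to SL_2(\F_\ell)$. For each prime $p$, fix a decomposition group $G_{\Q_p}\subset G_\Q$ and a Frobenius element $\sigma_p$ in it.

\subsection{Prescribing Frobenius elements}

\begin{proposition}\label{prop:prescribe}
For each prime $p\ne\ell$, let $\Omega_p$ be a dense subset of $\Gamma$. There is a surjective representation $\rho:G_\Q\to\Gamma$ such that, for $p$ outside a set of density zero, $\rho$ is unramified at $p$ and $\rho(\sigma_p)\in\Omega_p$.
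\end{proposition}

\begin{proof}
Let $\Gamma_j$ be the image of $\Gamma$ modulo $\ell^j$. The kernel of $\Gamma_{j+1}\to\Gamma_j$ is central, and we identify it with $\mathfrak s=\mathfrak{sl}_2(\F_\ell)$ by $x\mapsto1+\ell^jx$. Choose a basis $E_1,E_2,E_3$ of $\mathfrak{sl}_2(\Z_\ell)$ consisting of $GL_2(\Z_\ell)$-conjugates of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

We construct increasing finite sets $\Sigma_j$ of primes and successive lifts $\rho^{(j)}:G_\Q\to\Gamma_j$, with $\rho^{(j)}$ unramified outside $\Sigma_j$. Each $p\in\Sigma_j$ carries a homomorphism $\theta_p:G_{\Q_p}\to\Gamma$ lifting $\rho^{(j)}|_{G_{\Q_p}}$. Once chosen, $\theta_p$ is never changed. To begin, $\rho^{(1)}$ is trivial. We take a finite set $\Sigma_1\ni\ell$ and unramified $\theta_p$ whose Frobenius values generate $\Gamma$ topologically.

Suppose that stage $j$ is complete. Let $\Sigma$ consist of $\Sigma_j$ and the least prime $p$ not in $\Sigma_j$. For this prime take $\theta_p$ unramified, with $\theta_p(\sigma_p)\in\Omega_p$ a lift of $\rho^{(j)}(\sigma_p)$. This is possible because $\Omega_p$ is dense.

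\emph{Step 1: a lift with the correct ramification.} The obstruction to lifting $\rho^{(j)}$ to $\Gamma_{j+1}$ lies in $H^2(G_\Q,\mathfrak s)$. It vanishes at the primes of $\Sigma$ because of the $\theta_p$, at the other primes because they are unramified, and at infinity because $\ell$ is odd. By the Hasse principle for $H^2(G_\Q,\Z/\ell\Z)$, there is a lift $\rho'$ (see \cite[\S2.1]{Se1}).

At each prime, two local lifts differ by a character with values in $\mathfrak s$. Since $G_\Q^{ab}=\prod_p\Z_p^*$, any family of local characters, almost all unramified, agrees on inertia with a global character. After twisting, we may therefore assume that $\rho'$ is unramified outside $\Sigma$, and that for $p\in\Sigma$ the reduction of $\theta_p$ is $\rho'|_{G_{\Q_p}}$ times an unramified character. Write the value of this character at $\sigma_p$ as $\sum_ix_{p,i}E_i$, with $x_{p,i}\in\F_\ell$.

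\emph{Step 2: three auxiliary primes.} We find distinct primes $q_1,q_2,q_3>2^j$ outside $\Sigma$, and characters $\chi_i:G_\Q\to\F_\ell$ ramified exactly at $q_i$, such that
\begin{enumerate}
\item[(a)] $q_i\equiv1\pmod{\ell^{j+1}}$ and $\rho'(\sigma_{q_i})=1$;
\item[(b)] $\chi_i(\sigma_p)=x_{p,i}$ for $p\in\Sigma$;
\item[(c)] $\chi_i(\sigma_{q_{i'}})=0$ for $i\ne i'$.
\end{enumerate}
Suppose that $q_{i'}$ and $\chi_{i'}$ have been chosen for $i'<i$. Let $L_1$ be generated by $\mu_{\ell^{j+1}}$ and the fields cut out by $\rho'$ and these $\chi_{i'}$. It is a nilpotent Galois extension of $\Q$. Let $L_2$ be generated over $\Q(\mu_\ell)$ by the $\ell$-th roots of the primes in $\Sigma\cup\{q_{i'}:i'<i\}$. These primes are independent modulo $\ell$-th powers in $\Q(\mu_\ell)$. Every non-trivial subextension of $L_2/\Q(\mu_\ell)$ contains a field $\Q(\mu_\ell,a^{1/\ell})$, with $a\in\Q^*$ not an $\ell$-th power. The Galois group $\F_\ell\rtimes\F_\ell^*$ of such a field is not nilpotent. Hence $L_1\cap L_2=\Q(\mu_\ell)$.

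By the Chebotarev density theorem, there are infinitely many primes $\mathfrak q$ of degree one in $\Q(\mu_\ell)$ that split completely in $L_1$ and for which the $\ell$-th power residue symbols $(p/\mathfrak q)$, $p\in\Sigma\cup\{q_{i'}:i'<i\}$, take any prescribed values. Let $q_i$ be the norm of $\mathfrak q$. The symbol $(\cdot/\mathfrak q)$ is a Dirichlet character of order $\ell$ modulo $q_i$. Under a fixed identification $\mu_\ell\simeq\F_\ell$ it defines $\chi_i$. Splitting in $L_1$ gives (a) and $\chi_{i'}(\sigma_{q_i})=0$. Prescribing the symbols gives (b) and $\chi_i(\sigma_{q_{i'}})=0$.

\emph{Step 3: the next stage.} Put
\[
\rho^{(j+1)}=\rho'\cdot\Bigl(1+\ell^j\sum_i\chi_iE_i\Bigr),\qquad\Sigma_{j+1}=\Sigma\cup\{q_1,q_2,q_3\}.
\]
By (b), $\theta_p$ lifts $\rho^{(j+1)}|_{G_{\Q_p}}$ for $p\in\Sigma$. By (a) and (c), the restriction of $\rho^{(j+1)}$ at $q=q_i$ is $1+\ell^j\chi_iE_i$. The maximal pro-$\ell$ quotient of $G_{\Q_q}$ has generators $\sigma,\tau$ with the single relation $\sigma\tau\sigma^{-1}=\tau^q$. We can choose them so that $\chi_i(\tau)=1$ and $\chi_i(\sigma)=0$. In a basis in which $E_i=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, the required lift is
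\[
\theta_q(\tau)=\begin{pmatrix}1&\ell^j\\0&1\end{pmatrix},\qquad
\theta_q(\sigma)=\begin{pmatrix}q^{1/2}&0\\0&q^{-1/2}\end{pmatrix},
\]
where $q^{1/2}\equiv1\pmod{\ell^{j+1}}$. This completes the induction.

Every prime eventually enters $\Sigma_j$, and $\rho=\varprojlim\rho^{(j)}$ restricts to $\theta_p$ at $p$. It is surjective by the choice of $\Sigma_1$. The primes to be excluded are those of $\Sigma_1$ and the auxiliary primes, and there are $O(\log x)$ of them up to $x$.
\end{proof}

\subsection{The trace equation}
Every $g\in\Gamma$ has the form $\exp(\ell\xi)$ with $\xi\in\mathfrak{sl}_2(\Z_\ell)$. Put $y(g)=-\det\xi\in\Z_\ell$. Then $\xi^2=y(g)$, so
\[
\tfrac12\Tr(g^m)=\sum_{i\ge0}\frac{(\ell^2m^2y(g))^i}{(2i)!}.
\]
Since $\ell\ge5$, we can write
\[
\log\sum_{i\ge0}\frac{(\ell^2y)^i}{(2i)!}=\frac{\ell^2y}{2}\,W(y),
\]
where $W$ is a power series over $\Z_\ell$ whose coefficients tend to zero and $W\equiv1\pmod\ell$. For $u\in1+\ell\Z_\ell$, the equation $\Tr(g^m)=2u^m$ is therefore equivalent to
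\begin{equation}\label{eq:solve}
m\,y\,W(m^2y)=\lambda,\qquad y=y(g),\quad\lambda=2\ell^{-2}\log u .
\end{equation}

The set $O=\{g\in\Gamma:y(g)\notin\ell^k\Z_\ell\}$ is open, closed and stable under conjugation. Choose $k$ so large that its measure exceeds $1-\epsilon$. Let $a=(\ell-1)\ell^{k+1}$, and for $p\ne\ell$ put
\[
\Omega_p=(\Gamma\setminus O)\cup\{g\in O:\Tr(g^m)=2p^{am}\text{ for some integer }m\ge1\}.
\]

We claim that $\Omega_p$ is dense. For $u=p^a$, the number $\lambda$ is a non-zero element of $\ell^k\Z_\ell$. Let $g_0=\exp(\ell\xi_0)\in O$ and $y_0=y(g_0)$. The map
\[
\mu\mapsto\frac{\lambda}{y_0W(\mu^2y_0)}
\]
is a contraction of $\Z_\ell$. Its fixed point $\mu_0$ is non-zero, and $(m,y)=(\mu_0,y_0)$ solves \eqref{eq:solve}. At this point, the derivative of the left side with respect to $y$ is $\mu_0$ times a unit. Take positive integers $m$ tending to $\mu_0$ in $\Z_\ell$. By the implicit function theorem, \eqref{eq:solve} has solutions $y_m$ tending to $y_0$. The elements $\exp(\ell\sqrt{y_m/y_0}\,\xi_0)$, with the square root taken near $1$, lie in $\Omega_p$ and tend to $g_0$. This proves the claim.

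Let $\rho$ be given by Proposition \ref{prop:prescribe}. Let $\chi$ be the $\ell$-adic cyclotomic character, and put $\rho_2=\rho\otimes\chi^{-a}$. Its image contains the closed commutator subgroup of $\Gamma$, which is open in $SL_2(\Z_\ell)$, and its determinant has open image. So $\rho_2$ has open image. By the Chebotarev density theorem, the primes with $\rho(\sigma_p)\in O$ have density greater than $1-\epsilon$. Outside a set of density zero, each of them has $\rho(\sigma_p)\in O\cap\Omega_p$, and hence $\Tr(\rho_2(\sigma_p)^{m_p})=2$ for some $m_p\ge1$. \qed

\begin{thebibliography}{BLGGT}

\bibitem[APR]{APR} L. Adleman, C. Pomerance and R. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. 117 (1983), 173--206.

\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

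\bibitem[BH]{BH} G. B\"ockle and C.-Y. Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, arXiv:2404.08954.

\bibitem[Bo]{Bo} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris 290 (1980), 701--703.

\bibitem[BM]{BM} A. Borel and G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955), 389--405.

\bibitem[DR]{DR} P. Das and C. S. Rajan, \emph{Finiteness theorems for potentially equivalent Galois representations: extension of Faltings' finiteness criteria}, arXiv:2012.15598.

\bibitem[Er]{Er} P. Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function}, Quart. J. Math. 6 (1935), 205--213.

\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

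\bibitem[KL]{KL} C. Khare and M. Larsen, \emph{Abelian varieties with isogenous reductions}, C. R. Math. 358 (2020), 1085--1089.

\bibitem[KLR]{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\bibitem[KR]{KR} C. Khare and C. S. Rajan, \emph{The density of ramified primes in semisimple $p$-adic Galois representations}, Int. Math. Res. Not. 2001, no. 12, 601--607.

\bibitem[La]{La} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995), 601--630.

\bibitem[LP]{LP} M. Larsen and R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

\bibitem[OPS]{OPS} A. Ostafe, C. Pomerance and I. E. Shparlinski, \emph{Counting solvable $\mathcal S$-unit equations and linear recurrence sequences with zeros}, arXiv:2503.03985.

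\bibitem[PR1]{PR1} V. M. Patankar and C. S. Rajan, \emph{Locally potentially equivalent Galois representations}, arXiv:1010.5393.

\bibitem[PR2]{PR2} V. M. Patankar and C. S. Rajan, \emph{On the structure of locally potentially equivalent Galois representations}, arXiv:1901.03820.

\bibitem[Ra]{Ra} C. S. Rajan, \emph{On strong multiplicity one for $\ell$-adic representations}, Int. Math. Res. Not. 1998, no. 3, 161--172.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013), 541--554.

\bibitem[Ta]{Ta} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966), 134--144.

\end{thebibliography}

\end{document}
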